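\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\wh}{\widehat}

\title{A short proof of local well-posedness for the Ostrovsky equation with negative dispersion\\ at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Li, Huang and Yan showed that the Ostrovsky equation
\[
\partial_x\Bigl(u_t-\beta\partial_x^3u+\frac12\partial_x(u^2)\Bigr)-\gamma u=0,
\qquad \beta<0,\quad \gamma>0,
\]
is locally well-posed in $H^{-3/4}(\R)$. Their proof, like those of Guo and Kishimoto for the KdV equation, rests on dyadic estimates in Besov-type Bourgain spaces. We give a short proof with no dyadic decomposition. The new point is a weight involving the ratio of modulation to frequency. The part of the nonlinearity that violates the usual bilinear estimate is integrated exactly and controlled by the $L^4$ Strichartz inequality. The rest satisfies the usual estimate with $b>1/2$.

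\section{Introduction}

The equation
\begin{equation}\label{eq}
\partial_x\Bigl(u_t-\beta\partial_x^3u+\frac12\partial_x(u^2)\Bigr)-\gamma u=0
\end{equation}
was derived by Ostrovsky \cite{O} for long waves of small amplitude in a rotating fluid. The constant $\gamma>0$ comes from the Coriolis force, and $\gamma=0$ corresponds to the KdV equation. The dispersion is called negative if $\beta<0$ and positive if $\beta>0$. We prescribe
\begin{equation}\label{data}
u(0,x)=u_0(x),\qquad x\in\R .
\end{equation}

Using Bourgain's spaces $X^{s,b}$ \cite{B}, Isaza and Mej\'{\i}a \cite{IM1,IM3} and Tsugawa \cite{Tsu} solved this problem locally in $H^s(\R)$ for $s>-3/4$. It is quantitatively ill-posed for $s<-3/4$ \cite{IM3}. At $s=-3/4$ the bilinear $X^{s,b}$ estimate of Kenig, Ponce and Vega \cite{KPV} fails for every $b$, already for KdV \cite{NTT}. The KdV endpoint was reached by Christ, Colliander and Tao \cite{CCT} through a Miura transform. Guo \cite{G} and Kishimoto \cite{Kis} then reached it by iteration, in spaces with $b=1/2$, an $\ell^1$ sum over dyadic modulations and a special norm at low frequency. Kishimoto's space is also the basis of the recent work \cite{Cav} on the half-line.

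Li, Huang and Yan \cite{LHY} adapted that space to \eqref{eq} and obtained the endpoint for $\beta<0$. Their proof uses six convolution lemmas, eight frequency configurations with further subcases, and a summation over iterated logarithms. The case $\beta>0$ was treated in the same framework in \cite{YLHD}. Our purpose is to prove the theorem of \cite{LHY} without this machinery.

Replacing $u$ by $a^{-1}u(t/a,x)$, where $a=-\beta$, changes $(\beta,\gamma)$ into $(-1,\gamma/a)$. We therefore take $\beta=-1$ and write \eqref{eq} as
\begin{equation}\label{eqP}
Pu=-\tfrac12\partial_x^2(u^2),\qquad P=\partial_x(\partial_t+\partial_x^3)-\gamma .
\end{equation}
The symbol of $P$ is $-\xi\sigma$, where
\[
\sigma=\tau-\phi(\xi),\qquad \phi(\xi)=\xi^3-\frac{\gamma}{\xi}.
\]
We shall use two identities for the phase:
\begin{align}
\phi(\xi_0)+\phi(\xi_1)+\phi(\xi_2)
&=3\xi_0\xi_1\xi_2+\gamma\,\frac{\xi_0^2+\xi_1^2+\xi_2^2}{2\xi_0\xi_1\xi_2}
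&&\text{if }\xi_0+\xi_1+\xi_2=0,\label{res}\\
\phi(\eta)+\phi(\xi-\eta)&=\xi^3-r-\frac{3\gamma\xi^2}{r}
&&\text{if } r=3\xi\eta(\xi-\eta).\label{id}
\end{align}

Our notation is as follows. The space-time Fourier transform of $u$ is $\wh u(\tau,\xi)$, and $\mathcal F_x$ is the transform in $x$ alone. We put $\la\cdot\ra=1+|\cdot|$ and
\[
L=\la\sigma\ra,\qquad \epsilon=\frac1{100},\qquad b=\frac12+\epsilon .
\]
We write $A\ls B$ if $A\le CB$ with an absolute constant $C$, and $A\sim B$ if $A\ls B\ls A$. As usual,
\[
\|u\|_{X^{s,c}}=\|\la\xi\ra^sL^c\,\wh u\|_{L^2},\qquad
\|u\|_Y=\|\la\xi\ra^{-3/4}\wh u\|_{L^2_\xi L^1_\tau}.
\]
Solutions will be constructed in the Banach space $X$ with norm
\begin{equation}\label{w}
\|u\|_X=\|w\,\wh u\|_{L^2}+\|u\|_Y,\qquad
w=\min\Bigl\{\la\xi\ra^{-3/4}L^b,\ \la\sigma/\xi\ra^{3/8}\Bigr\}.
\end{equation}
Since $L\le\la\xi\ra\la\sigma/\xi\ra$, we have
\begin{equation}\label{w1}
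w^{-1}\le\la\xi\ra^{3/4}L^{-b}+\la\xi\ra^{3/8}L^{-3/8}\le2\la\xi\ra^{3/4}L^{-3/8}.
\end{equation}
The restrictions of elements of $X$ to $|t|\le T$, with the quotient norm, form the Banach space $X_T$. Its elements are locally square integrable (Lemma \ref{Lemb}), so $u^2$ is an ordinary product. Equations are understood in the sense of distributions.

\begin{Theorem}\label{Thm}
Let $\beta<0$ and $\gamma>0$. For every $R>0$ there is $T=T(R,\beta,\gamma)>0$ such that, whenever $\|u_0\|_{H^{-3/4}}\le R$, the problem \eqref{eq}--\eqref{data} has a solution
\[
u\in C([-T,T];H^{-3/4}(\R))\cap L^2_{\rm loc}([-T,T]\times\R).
\]
The map $u_0\mapsto u$ is Lipschitz from this ball into $C([-T,T];H^{-3/4}(\R))$. In the normalization $\beta=-1$, the solution belongs to $X_T$ and is the only solution in $X_T$.
\end{Theorem}

The exponent $3/8$ has a simple explanation. Let $N$ be the largest frequency in an interaction. The troublesome outputs are those with $|\sigma/\xi|\gtrsim N^2$, whatever the size of $\xi$. Solving \eqref{eqP} for them means dividing $\wh{u^2}$ by $\sigma/\xi$. A wave of frequency $N$ and unit $H^{-3/4}$ norm has $L^4$ norm $O(N^{5/8})$, so the result has $L^2$ norm $O(N^{-2+5/4})=O(N^{-3/4})$. This is what the weight $\la\sigma/\xi\ra^{3/8}$ records. It is also exactly what a second use of the $L^4$ estimate requires when such a term returns as an input. The remaining interactions leave room to spare, which allows $b>1/2$.

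Several ideas are borrowed. Modifying the $X^{s,b}$ weight by regions, and adding an $L^2_\xi L^1_\tau$ norm, follows Bejenaru and Tao \cite{BT}; see also \cite{Kis,KT,Kato}, and the separate high-modulation norms of Liu \cite{Liu}. For $|\xi|\le1$ and $b=1/2$, the two entries of $w$ would cross at $|\sigma|\sim|\xi|^{-3}$, the boundary of Kishimoto's exceptional region. Dividing the worst term by its modulation is a form of the normal form method; compare \cite{G,OS}. The Cauchy--Schwarz arguments are those of \cite{KPV,Tao}, and the uniqueness proof follows the strategy of \cite{MT,Kis}. What we believe to be new is the weight \eqref{w}, together with the splitting in Lemma \ref{Lmain}.

Section 2 collects four elementary lemmas. Section 3 contains the bilinear estimates, and Section 4 proves Theorem \ref{Thm}. The only result we quote, apart from textbook inequalities, is the scalar estimate \eqref{scalar}.

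\medskip
\noindent{\bf Remark.} The proof also applies to $\gamma=0$, and so gives the KdV endpoint. The appendix, which is not needed for Theorem \ref{Thm}, gives the changes for $\beta>0$.

\section{Preliminaries}

Here and in Section 3 we assume $0\le\gamma\le1$, and no constant depends on $\gamma$. We use the calculus inequalities
\begin{equation}\label{calc}
\int_\R\frac{ds}{\la s\ra^q\la\theta-s\ra^q}\ls\la\theta\ra^{-\min\{q,\,2q-1\}},
\qquad
\int_\R\frac{ds}{|s|^{1/2}\la\theta-s\ra^q}\ls1,
\end{equation}
which hold uniformly in $\theta\in\R$ for each fixed $q>1/2$, $q\ne1$. The first lemma is the classical $L^4$ estimate and its consequence for $w$.

\begin{Lemma}\label{L4}
We have
\[
\|u\|_{L^4(\R^2)}\ls\|u\|_{X^{-1/8,1-b}},\qquad
\|\la D_x\ra^{-5/8}u\|_{L^4(\R^2)}\ls\|w\,\wh u\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
Sobolev's embedding $H^{1/4}\subset L^4$, applied in $x$ to $u(t)$ and then in $t$ to the $H^{1/4}$-valued function $e^{-it\phi(D_x)}u(t)$, gives
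\begin{equation}\label{sob}
\|u\|_{L^4}\ls\|u\|_{X^{1/4,1/4}}.
\end{equation}
This proves the first estimate for frequencies $|\xi|\le1$. By symmetry we may now suppose that $\wh u$ is supported in $\xi\ge1$, where $L\sim\la\tau-\xi^3\ra$. Write $\|u\|_{L^4}^2\sim\|\wh u*\wh u\|_{L^2}$ and apply Cauchy--Schwarz to the convolution. Since $\xi_1(\xi-\xi_1)\le\xi^2$, it suffices to bound, for $\xi\ge2$ and $q=2(1-b)$,
\[
\iint\frac{\xi^{1/2}\,d\tau_1d\xi_1}{\la\tau_1-\xi_1^3\ra^{q}\la\tau-\tau_1-(\xi-\xi_1)^3\ra^{q}}
\ls\int\frac{\xi^{1/2}\,d\xi_1}{\la\tau-\xi^3/4-3\xi(\xi_1-\xi/2)^2\ra^{2q-1}}.
\]
As $2q-1>1/2$, the substitution $s=3\xi(\xi_1-\xi/2)^2$ and \eqref{calc} show that this is $O(1)$.

For the second estimate, split $\wh u$ according to which entry of $w$ is smaller. Where it is the first, $w\ge\la\xi\ra^{-3/4}L^{1-b}$, and we use the estimate just proved. Elsewhere $w\ge\la\xi\ra^{-3/8}L^{1/4}$, and we use \eqref{sob}.
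\end{proof}

\begin{Lemma}\label{Lint}
For $\xi\neq0$ and $\theta\in\R$,
\[
\int_{|\eta|\le|\xi|/4}\frac{d\eta}{\la\theta-\phi(\eta)-\phi(\xi-\eta)\ra^{2b}}
\ls\frac{(1+\sqrt\gamma\,|\xi|)^{1/2}}{\xi^2}.
\]
\end{Lemma}

\begin{proof}
On this interval $r=3\xi\eta(\xi-\eta)$ is monotone and $|dr/d\eta|\ge\xi^2$. Put $y=r+3\gamma\xi^2/r$ and $y_0=\sqrt{12\gamma}\,|\xi|$. Then $|y|\ge y_0$ and $r=\frac12\bigl(y\pm\sqrt{y^2-y_0^2}\,\bigr)$. On each of the two branches,
\[
\Bigl|\frac{dr}{dy}\Bigr|\le\frac{|y|}{\sqrt{y^2-y_0^2}}\le1+\Bigl(\frac{y_0}{|y|-y_0}\Bigr)^{1/2}.
\]
By \eqref{id} the denominator of the integrand is $\la\theta-\xi^3+y\ra^{2b}$. Changing variables to $y$ and using \eqref{calc}, we get the bound $C\xi^{-2}(1+y_0^{1/2})$.
\end{proof}

\begin{Lemma}\label{Lemb}
The embeddings
\[
X^{-3/4,b}\subset X\subset C_b(\R;H^{-3/4})\cap L^2_{\rm loc}(\R^2)
\]
are continuous. Functions with compactly supported Fourier transform are dense in $X$.
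\end{Lemma}

\begin{proof}
Cauchy--Schwarz in $\tau$ gives $\|u\|_Y\ls\|u\|_{X^{-3/4,b}}$, and hence the first embedding. The $Y$ norm controls $\sup_t\|u(t)\|_{H^{-3/4}}$. Continuity in $t$ and the density statement follow by dominated convergence.

Finally, $X\subset X^{-3/4,b}+L^2(\R^2)$, because the second entry of $w$ is at least $1$. Since $\phi'(\xi)\ge2\xi^2$ for $|\xi|\ge1$, the integral $\int\la\xi\ra^{3/2}L^{-2b}d\xi$ is bounded uniformly in $\tau$. Hence $\|u\|_{L^\infty_xL^2_t}\ls\|\wh u\|_{L^2_\tau L^1_\xi}\ls\|u\|_{X^{-3/4,b}}$.
\end{proof}

\begin{Lemma}\label{Llin}
Let $f\in H^{-3/4}$ and $G\in X^{-3/4,b-1}$. The problem $Pv=\partial_xG$ for $|t|<1$, $v(0)=f$, has exactly one solution in $C([-1,1];H^{-3/4})$, and
\[
\|v\|_{X_1}\ls\|f\|_{H^{-3/4}}+\|G\|_{X^{-3/4,b-1}}.
\]
\end{Lemma}

\begin{proof}
For $\xi\ne0$ the equation says that $\partial_t(e^{-it\phi(\xi)}\mathcal F_xv)=e^{-it\phi(\xi)}\mathcal F_xG$. This gives uniqueness. For existence, fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $1/2<b\le1$ one has \cite[Lemma 2.1]{GTV}
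\begin{equation}\label{scalar}
\Bigl\|\psi(t)\int_0^tg(s)\,ds\Bigr\|_{H^b(\R)}\le C\|g\|_{H^{b-1}(\R)}.
\end{equation}
Define
\[
\mathcal F_xv(t,\xi)=\psi(t)e^{it\phi(\xi)}\Bigl(\mathcal F_xf(\xi)+\int_0^te^{-is\phi(\xi)}\mathcal F_xG(s,\xi)\,ds\Bigr).
\]
Applying \eqref{scalar} for each $\xi$ gives the stated bound for $\|v\|_{X^{-3/4,b}}$, and hence for $\|v\|_X$.
\end{proof}

\section{Bilinear estimates}

The next lemma is the heart of the proof. It splits the nonlinearity into a part that is integrated exactly and a part that lies in a standard Bourgain space.

\begin{Lemma}\label{Lmain}
For $u_1,u_2\in X$ there are $z\in X$ and $G\in X^{-3/4,b-1}$ such that
\[
-\tfrac12\partial_x^2(u_1u_2)=Pz+\partial_xG,\qquad
\|z\|_X+\|G\|_{X^{-3/4,b-1}}\ls\|u_1\|_X\|u_2\|_X .
\]
\end{Lemma}

\begin{proof}
Our $z$ and $G$ will be bilinear in $(u_1,u_2)$. By Lemma \ref{Lemb} we may therefore assume that $\wh u_1$ and $\wh u_2$ have compact support.

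In the convolution $\wh u_1*\wh u_2(\tau,\xi)$, let $(\tau_l,\xi_l)$ be the argument of $\wh u_l$, and put $(\tau_0,\xi_0)=-(\tau,\xi)$. We thus work on
\[
\Gamma=\{\tau_0+\tau_1+\tau_2=0,\ \xi_0+\xi_1+\xi_2=0\}.
\]
Write $\sigma_l,L_l,w_l$ for the values of $\sigma,L,w$ at $(\tau_l,\xi_l)$. Note that $L$ and $w$ are even, since $\phi$ is odd. Set
\[
N=\max\{1,|\xi_0|,|\xi_1|,|\xi_2|\},\qquad
E_l=\{|\sigma_l|\ge N^2|\xi_l|/8\}\quad(l=0,1,2).
\]
Split $\wh{u_1u_2}=Q+Q'$, where $Q$ is the contribution of $E_0$ to the convolution, and define
\[
\wh z=-\frac{\xi}{2\sigma}\,Q,\qquad \wh G=-\frac{i\xi}{2}\,Q'.
\]
The required identity holds because $P$ has symbol $-\xi\sigma$.

\medskip
\noindent{\it Estimate of $z$.} On $E_0$ we have $|\sigma/\xi|\gtrsim N^2\gtrsim\la\xi_1\ra\la\xi_2\ra$. Therefore
\[
w\,|\xi/\sigma|\ls|\xi/\sigma|^{5/8}\ls\la\xi_1\ra^{-5/8}\la\xi_2\ra^{-5/8}.
\]
Plancherel's theorem, H\"older's inequality and Lemma \ref{L4} give
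\[
\|w\,\wh z\|_{L^2}\ls\bigl\|(\la\xi\ra^{-5/8}|\wh u_1|)*(\la\xi\ra^{-5/8}|\wh u_2|)\bigr\|_{L^2}
\ls\|u_1\|_X\|u_2\|_X .
\]
Since $\la\xi\ra^{-3/4}\in L^2(\R)$, Young's inequality gives
\[
\|z\|_Y\ls\bigl\|(\la\xi\ra^{-1}|\wh u_1|)*(\la\xi\ra^{-1}|\wh u_2|)\bigr\|_{L^\infty_\xi L^1_\tau}
\le\|u_1\|_Y\|u_2\|_Y .
\]

\medskip
\noindent{\it Estimate of $G$.} Call a function $m\ge0$ on $\Gamma$ \emph{admissible} if
\[
\int_\Gamma m\prod_{l=0}^2f_l(\tau_l,\xi_l)\ls\prod_{l=0}^2\|f_l\|_{L^2}
\qquad\text{for all }f_0,f_1,f_2\ge0.
\]
By duality, it suffices to show that
\[
m=\mathbf 1_{\Gamma\setminus E_0}\,\frac{|\xi_0|\la\xi_0\ra^{-3/4}L_0^{b-1}}{w_1w_2}
\]
is admissible. Finite sums of admissible functions are admissible, so we may treat regions and terms separately. We have two sufficient conditions.
\begin{itemize}
\item[(A)] $m\ls\la\xi_0\ra^{1/8}L_0^{b-1}\cdot\la\xi_2\ra^{-5/8}w_2^{-1}$. This suffices by H\"older's inequality in $L^4\times L^2\times L^4$ and Lemma \ref{L4}.
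\item[(B)] For some $j\ne k$, $\sup_{\tau_k,\xi_k}\iint m^2\,d\tau_jd\xi_j\ls1$. This suffices by Cauchy--Schwarz.
\end{itemize}

\noindent{\bf Case 1:} {\it $N=1$, or the point lies in $E_1\cup E_2$.} By symmetry, assume that $N=1$ or that the point lies in $E_1$. Then
\begin{equation}\label{case1}
w_1^{-1}\ls N^{-3/4}+\mathbf 1_{\{|\xi_1|\le1\}}\la N^2\xi_1\ra^{-b}.
\end{equation}
For $N=1$ this follows from \eqref{w1}. On $E_1$ we have $\la\sigma_1/\xi_1\ra^{-3/8}\ls N^{-3/4}$ and $L_1\gtrsim\la N^2\xi_1\ra$. If also $|\xi_1|\ge1$, then $\la\xi_1\ra^{3/4}L_1^{-b}\ls|\xi_1|^{1/4}N^{-1}\le N^{-3/4}$. This proves \eqref{case1}.

The contribution of the first term of \eqref{case1} to $m$ satisfies (A), because $\la\xi_0\ra^{1/8}\la\xi_2\ra^{5/8}\ls N^{3/4}$. For the second term we have $\la\xi_0\ra\sim\la\xi_2\ra\sim N$. Let $\{i,k\}=\{0,2\}$ with $L_i\le L_k$. By \eqref{w1}, the contribution is at most a constant times
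\[
\frac{N}{\la N^2\xi_1\ra^b(L_0L_2)^{3/8}}
\ls\frac{\la\xi_k\ra}{\bigl\la\la\xi_k\ra^2\xi_1\bigr\ra^{b}\,L_i^{3/4}}.
\]
This satisfies (B) with $j=1$, as one sees by integrating first in $\tau_1$ and then in $\xi_1$.

\medskip
\noindent{\bf Case 2:} {\it $N>1$ and the point lies in none of $E_0,E_1,E_2$.} Choose $j$ with $|\xi_j|=\mu:=\min_l|\xi_l|$, and name the other two indices $i,k$ so that $L_i\le L_k$. Let $\Sigma=|\sigma_0|+|\sigma_1|+|\sigma_2|$. The two terms on the right of \eqref{res} have the same sign, and $|\xi_0\xi_1\xi_2|\ge N^2\mu/2$. Using also the inequality of arithmetic and geometric means, we find
\begin{equation}\label{low}
\Sigma\ge\tfrac32N^2\mu,\qquad \Sigma\ge\sqrt\gamma\,N .
\end{equation}
On the other hand, $\Sigma\le\frac18N^2\sum_l|\xi_l|=N^3/4$. Hence $\mu\le N/5$, so that $|\xi_j|\le|\xi_k|/4$ and $|\xi_k|\sim N$. Moreover $|\sigma_j|\le N^2\mu/8\le\Sigma/12$, so $|\sigma_k|$ is the largest of the three modulations. With $\Lambda=1+\sqrt\gamma N\le2N$, we obtain
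\begin{equation}\label{mod}
L_i,L_j\le L_k\ls N^3,\qquad L_k\gtrsim N^2\mu+\Lambda .
\end{equation}
In particular, \eqref{w1} gives
\begin{equation}\label{w2}
w_l^{-1}\ls N^{3/4}L_l^{-1/2}\qquad(l=1,2).
\end{equation}
We claim that
\begin{equation}\label{claim}
m\ls N\Lambda^{-1/4}(L_iL_j)^{-b}.
\end{equation}

If $j=0$, we use $\mu\la\mu\ra^{-3/4}\le\mu^{1/2}$, \eqref{w2} and \eqref{mod} to get
\[
m\ls\frac{\mu^{1/2}N^{3/2}}{L_j^{1/2-\epsilon}L_i^{1/2}L_k^{1/2}}
\ls\frac{N^{1/2}L_k^{3\epsilon}}{(L_iL_j)^b}
\ls\frac{N^{1/2+9\epsilon}}{(L_iL_j)^b}.
\]
This gives \eqref{claim}, since $N^{1/2+9\epsilon}\le N^{3/4}\ls N\Lambda^{-1/4}$.

If $j\neq0$, we use \eqref{w1} for $w_j$ and \eqref{w2} for the other input. Since $0\in\{i,k\}$, we have $L_0^\epsilon\le L_k^\epsilon$, and so
\[
m\ls\frac{N\la\mu\ra^{3/4}}{L_j^{3/8}L_i^{1/2}L_k^{1/2-\epsilon}}
\le\frac{N\la\mu\ra^{3/4}L_k^{-3/8+3\epsilon}}{(L_iL_j)^b}
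\le\frac{N\la\mu\ra^{3/4}L_k^{-1/3}}{(L_iL_j)^b}.
\]
For $\mu\le1$, \eqref{claim} now follows from $L_k\gtrsim\Lambda$. For $\mu\ge1$ it follows from
\[
\mu^{3/4}(N^2\mu)^{-1/3}\le N^{-1/4}\ls\Lambda^{-1/4}.
\]

Finally, \eqref{claim} implies (B). Indeed, $\sigma_i+\sigma_j=-\tau_k-\phi(\xi_j)-\phi(-\xi_k-\xi_j)$. By \eqref{calc} and Lemma \ref{Lint}, the integral of $m^2$ over the present region, for fixed $(\tau_k,\xi_k)$, is at most
\[
\frac{C\,\xi_k^2}{(1+\sqrt\gamma\,|\xi_k|)^{1/2}}
\int_{|\xi_j|\le|\xi_k|/4}\frac{d\xi_j}{\la\tau_k+\phi(\xi_j)+\phi(-\xi_k-\xi_j)\ra^{2b}}\ls1 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{LB}
Let $f\in H^{-3/4}$ and $u_1,u_2\in X_1$. The problem
\[
Py=-\tfrac12\partial_x^2(u_1u_2)\quad(|t|<1),\qquad y(0)=f,
\]
has exactly one solution in $C([-1,1];H^{-3/4})$. For an absolute constant $C_0$,
\[
\|y\|_{X_1}\le C_0\bigl(\|f\|_{H^{-3/4}}+\|u_1\|_{X_1}\|u_2\|_{X_1}\bigr).
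\]
\end{Lemma}

\begin{proof}
Extend $u_1,u_2$ to elements of $X$ with at most twice the norm, and take $z,G$ from Lemma \ref{Lmain}. Put $y=z+v$, where $v$ is given by Lemma \ref{Llin} with source $G$ and datum $f-z(0)$. The bound follows from Lemmas \ref{Lemb}, \ref{Llin} and \ref{Lmain}. Uniqueness follows from Lemma \ref{Llin}.
\end{proof}

By uniqueness, $y=e^{it\phi(D_x)}f+B(u_1,u_2)$, where $B$ is bilinear and symmetric. It is the usual Duhamel term.

\section{Proof of Theorem \ref{Thm}}

For $\lambda\ge1$ put
\[
u_\lambda(t,x)=\lambda^{-2}u(\lambda^{-3}t,\lambda^{-1}x),\qquad
f_\lambda(x)=\lambda^{-2}f(\lambda^{-1}x).
\]
Then $u$ solves \eqref{eqP} with parameter $\gamma$ if and only if $u_\lambda$ solves it with parameter $\gamma\lambda^{-4}$. Norms of rescaled functions are always taken with this new parameter. We have $\wh{u_\lambda}(\tau,\xi)=\lambda^2\wh u(\lambda^3\tau,\lambda\xi)$. Thus rescaling preserves the $L^2(\R^2)$ norm and replaces $(\xi,\sigma)$ by $(\xi/\lambda,\sigma/\lambda^3)$ in every weight. In particular, it is an isomorphism between the two spaces $X$. A change of variables also gives
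\begin{equation}\label{scal}
\|f_\lambda\|_{H^{-3/4}}\le\lambda^{-3/4}\|f\|_{H^{-3/4}},\qquad
\|u_\lambda\|_Y\le\lambda^{-3/4}\|u\|_Y .
\end{equation}

\noindent{\it Existence and Lipschitz dependence.} Choose $\lambda\ge1$ with $\gamma\lambda^{-4}\le1$ and $\lambda^{-3/4}R\le(8C_0^2)^{-1}$. After rescaling we have $\gamma\le1$ and $\|u_0\|_{H^{-3/4}}\le(8C_0^2)^{-1}$. By Lemma \ref{LB}, the map
\[
u\mapsto e^{it\phi(D_x)}u_0+B(u,u)
\]
sends the closed ball of radius $(4C_0)^{-1}$ in $X_1$ into itself, with Lipschitz constant at most $1/2$. Its fixed point solves \eqref{eqP} and \eqref{data}. The fixed points for two such data satisfy
\[
\|u-u'\|_{X_1}\le2C_0\|u_0-u_0'\|_{H^{-3/4}}.
\]
Undoing the scaling and using Lemma \ref{Lemb}, we obtain the solution and the Lipschitz bound with $T=\lambda^{-3}$.

\medskip
\noindent{\it Uniqueness.} After one rescaling we may assume $\gamma\le1$. We first show that
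\begin{equation}\label{small}
\lim_{\lambda\to\infty}\|u_\lambda\|_{X_1}=0\qquad\text{for every }u\in X .
\end{equation}
Given $M>0$, write $u=v+h$, where $\wh h$ is the restriction of $\wh u$ to the set on which $|\sigma|>M$ and $w=\la\sigma/\xi\ra^{3/8}$. Rescaling decreases $\la\sigma/\xi\ra$, so \eqref{scal} gives
\[
\|h_\lambda\|_X\le\|w\,\wh u\|_{L^2(|\sigma|>M)}+\lambda^{-3/4}\|u\|_Y .
\]
The function $v$ lies in $X^{-3/4,b}$, and $Pv_\lambda=\partial_xF$ with $\wh F=i\sigma\,\wh{v_\lambda}$. By Lemma \ref{Llin},
\[
\|v_\lambda\|_{X_1}\ls\|v_\lambda(0)\|_{H^{-3/4}}+\bigl\|\la\xi\ra^{-3/4}|\sigma|^b\,\wh{v_\lambda}\bigr\|_{L^2}
\ls(\lambda^{-3/4}+\lambda^{3/4-3b})\|v\|_{X^{-3/4,b}}.
\]
Letting $\lambda\to\infty$ and then $M\to\infty$ proves \eqref{small}.

Now let $u,u'\in X_T$ be solutions with the same datum. The set of $t_0\in(-T,T)$ with $u(t_0)=u'(t_0)$ is relatively closed and contains $0$. Take such a $t_0$ and translate it to $0$, which does not change $X$. For large $\lambda$, Lemma \ref{LB} gives
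\[
u_\lambda-u'_\lambda=B(u_\lambda-u'_\lambda,\,u_\lambda+u'_\lambda)\qquad\text{on }[-1,1],
\]
while \eqref{small} gives $C_0\|u_\lambda+u'_\lambda\|_{X_1}<1$. Hence $u=u'$ near $t_0$. The set is therefore open as well, and $u=u'$ on $[-T,T]$. Since $X$ is invariant under complex conjugation, it also follows that real data give real solutions. \qed

\section{Appendix}

We show that Theorem \ref{Thm} also holds for $\beta>0$, which recovers the endpoint result of \cite{YLHD}. Normalization and scaling now lead to $\beta=-1$ and $-1\le\gamma<0$. The sign of $\gamma$ was used only in Lemma \ref{Lint} and in Case 2 of Lemma \ref{Lmain}.

In Lemma \ref{Lint} we now have $r=\frac12\bigl(y\pm\sqrt{y^2+12|\gamma|\xi^2}\,\bigr)$ and $|dr/dy|\le1$, so the integral is $O(\xi^{-2})$. It therefore suffices to prove \eqref{claim} with $\Lambda=1$, and that $\mu\le N/5$. Inequality \eqref{case1} holds whenever $N\le5$, so in Case 2 we may assume $N>5$.

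If $N\mu\ge4$, then \eqref{res} gives
\[
\Sigma\ge\tfrac32N^2\mu-2/\mu\ge\tfrac{11}8N^2\mu .
\]
This replaces \eqref{low}. It yields $\mu\le N/5$ and $|\sigma_j|\le\Sigma/11$, and the rest of Case 2 is unchanged.

If $N\mu<4$, then $\mu<4/N<N/5$ and $|\sigma_j|\le N/2$. Estimate \eqref{w2} still holds, because $\Sigma\le N^3/4$. For $j=0$ we get
\[
m\ls\mu N^{3/2}L_j^{b-1}L_i^{-1}\ls N^{1/2+2\epsilon}(L_iL_j)^{-b}.
\]
For $j\ne0$ we have $\la\sigma_j/\xi_j\ra\ge1+\sigma_j^2/2$ and $\mu<1$, so $w_j^{-1}\ls L_j^{-b}$. Hence
\[
m\ls NL_j^{-b}L_i^{-1/2}L_k^{b-1}\le N(L_iL_j)^{-b}.
\]
In both cases \eqref{claim} holds with $\Lambda=1$.

\end{document}
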